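\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{{\bf 1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Measurable tilings of the sphere by congruent pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $r\geq 4$ the sphere $\Sp^2$ can be partitioned into $r$ congruent Lebesgue measurable sets. The partition is exact: no null set is discarded. With congruence understood to allow all isometries, this answers the measurable form of an old question of Mycielski and Wagon for every number of pieces other than three. The main case is that of odd, and in particular prime, $r$. There we use a spectral gap to build a fundamental domain for a rotation of order $r$ that has additional symmetries. We then twist the rotations by these symmetries, which changes nothing almost everywhere but allows the orbit of the poles to be tiled.
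\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct exact tilings of the two-dimensional sphere by a single measurable tile, with any prescribed number $r\neq 3$ of pieces.

\subsection{Exact tilings of the sphere}

Let a group act on a set $X$, let $F$ be a finite subset of the group, and let $A\subset X$. We write
$$F\odot A=X$$
if every point of $X$ equals $fa$ for exactly one pair $(f,a)\in F\times A$, and we call this a \emph{tiling} of $X$ by $F$. Greb\'ik, Greenfeld, Rozho\v{n} and Tao \cite{GGRT} developed a structure theory for measurable tilings by abelian groups, with null sets ignored. Among its consequences is that measurable tilings of the circle by rotations are rational, as conjectured in \cite{CGP}. That conjecture arose from the study of an older, non-abelian problem on the sphere $\Sp^2$, in which the null sets are the whole difficulty.

\begin{example}[Lunes]\label{lune}
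Let $\alpha$ be the rotation by $2\pi/r$ about the north pole $N$, and let $A$ be a half-open lune of angle $2\pi/r$ with vertices $\pm N$. The sets $A,\alpha A,\dots,\alpha^{r-1}A$ partition $\Sp^2\setminus\{\pm N\}$. No modification of $A$ repairs this, since $N$ lies either in all of these sets or in none.
\end{example}

Using the axiom of choice, Robinson \cite{Rob} showed that $\Sp^2$ can be tiled by $r$ rotations for every $r\geq 3$. Mycielski \cite{Myc} asked in 1957 whether choice can be avoided, and Wagon asked whether the pieces can be Lebesgue measurable. See \cite[Question 4.15]{Wag}, which concerns $r=3$, and \cite[Section 1]{CMU} for general $r$. Conley, Marks and Unger \cite{CMU} obtained pieces with the property of Baire. For measurable pieces the known results are negative. Conley, Greb\'ik and Pikhurko \cite{CGP} showed that a generic tuple of rotations admits no measurable tiling (see also \cite{GIP}), and that rotations generating a finite group admit no tiling at all when $r\geq 2$. We know of no published measurable tiling of $\Sp^2$ with $r\geq 3$ pieces.

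Our main result is the following.

\begin{theorem}[Measurable tilings of the sphere]\label{main}
For every integer $r\geq 4$ there exist a Lebesgue measurable set $A\subset\Sp^2$ and a set $F\subset \Or(3)$ of $r$ isometries such that $F\odot A=\Sp^2$.
\end{theorem}

The theorem has three limitations. It does not cover $r=3$. The papers cited above allow only rotations, whereas our sets $F$ contain orientation-reversing isometries unless $r=5$. Finally, we use the axiom of choice on a null set, as Wagon's question permits.

\begin{corollary}\label{all}
Let $d\geq 1$ and $r\geq 2$, with $(d,r)\neq(2,3)$. Then $\Sp^d$ can be partitioned into $r$ congruent Lebesgue measurable sets.
\end{corollary}

\begin{proof}
For $r=2$ take $F=\{\pm I\}$, and let $A$ consist of the points whose first non-zero coordinate is positive. For $d\neq 2$ and $r\geq 3$ the claim is known; see \cite[Theorem 6.6]{TW} and \cite[Lemma 5.1]{CGP}. The remaining cases are Theorem \ref{main}.
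\end{proof}

\subsection{An odd number of pieces}

When $r$ is even, one can start from Example \ref{lune} and move half of the lunes, which form a hemisphere, by a symmetry of that hemisphere. For odd $r$ this is not available, and our tile is not a lune even up to null sets. The isometries are nevertheless explicit.

Write the points of $\mathbb{R}^3$ as $(x_1,w)$, where $w=x_2+ix_3$, and let $N=(0,i)$. Given $r$, let $\alpha$ be the rotation by $2\pi/r$ about $N$. Choose a prime $p=m_1^2+m_2^2>r$ with $p\equiv 1\pmod 4$, and put $\lambda=(m_1+im_2)/(m_1-im_2)$. Define two commuting half-turns by
\begin{equation}\label{tauh}
\tau(x_1,w)\coloneqq(x_1,-w),\qquad h(x_1,w)\coloneqq(-x_1,\lambda\overline{w}).
\end{equation}

\begin{theorem}[Odd number of pieces]\label{odd}
Let $r\geq 7$ be odd, let $\zeta\coloneqq-\alpha$ and $\mu\coloneqq-\tau$, and let
$$F\coloneqq\{h,\ \zeta^{-1}h,\ \zeta^{-2},\ \mu\zeta^3,\ \mu\zeta^4,\ \dots,\ \mu\zeta^{r-1}\}.$$
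Then $F\odot A=\Sp^2$ for some Lebesgue measurable set $A$. Up to null sets, $A$ is invariant under $-I$, $\tau$ and $h$, and the $r$ pieces are $A,\alpha A,\dots,\alpha^{r-1}A$.
\end{theorem}

Informally, a fundamental domain for $\alpha$ that is invariant under $-I,\tau,h$ is the same thing as a perfect matching in a certain $r$-regular forest, and a spectral gap provides such a matching almost everywhere. Multiplying the powers of $\alpha$ by symmetries of this domain does not change the pieces. It does change the tiling equation on the exceptional orbits, where we are free to break the symmetry. The set $F$ is chosen so that the defect at the poles can be pushed to infinity along a tree.

Section \ref{sec:trees} sets up the trees, and Section \ref{sec:match} constructs the matching. We prove Theorem \ref{odd} in Section \ref{sec:seven}. The remaining cases of Theorem \ref{main}, namely $r=5$ and $r$ even, are treated in Sections \ref{sec:five} and \ref{sec:even} respectively.

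Several of our tools are borrowed. The matching argument is that of Lyons and Nazarov \cite{LN}, together with the Borel augmentation procedure of Elek and Lippner \cite{EL}; non-bipartite graphs were treated by Cs\'oka and Lippner \cite{CL}. Grabowski, M\'ath\'e and Pikhurko \cite{GMP} combined such arguments with the spectral gap of rotation groups to obtain measurable equidecompositions. Solving a system of congruences one orbit at a time, working outwards from the cycle of the orbit, goes back to \cite{Rob}. The freeness arguments in Section \ref{sec:trees} are of the type used in Hausdorff's paradox; compare \cite{RS}.

\section{Trees of finite orbits}\label{sec:trees}

\begin{definition}[Tree triple]
A \emph{tree triple} $(G,L,h)$ consists of a finite group $G\leq \Or(3)$, a subgroup $L\leq G$ of index $n\geq 3$, and an involution $h\in \Or(3)$ normalizing $L$, such that
\begin{equation}\label{reduced}
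hg_1hg_2\cdots hg_kh\notin G\qquad\text{for all }k\geq 0\text{ and }g_1,\dots,g_k\in G\setminus L.
\end{equation}
We write $K\coloneqq L\cup hL$ and $\Gamma\coloneqq\langle G,h\rangle$.
\end{definition}

Condition \eqref{reduced} says that $\Gamma$ is the amalgamated product $G*_LK$. We recall the standard consequences \cite{Serre}. Let $T$ be the graph whose vertices are the cosets $G\gamma$ and whose edges are the cosets $K\gamma$, where $K\gamma$ joins $G\gamma$ to $Gh\gamma$. Then $T$ is an $n$-regular tree. The group $\Gamma$ acts on $T$ by right multiplication, and the vertex stabilizers are the conjugates of $G$. The edges at the vertex $G$ are the cosets $Ku$ with $u\in G$, and $g\in G$ fixes $Ku$ if and only if $ugu^{-1}\in L$. An element that fixes a vertex reverses no edge, and its fixed vertices form a subtree. Finally, $\Gamma$ has a non-abelian free subgroup of finite index.

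For $x\in\Sp^2$, let $\Gamma_x$ be the stabilizer of $x$ in $\Gamma$.

\begin{lemma}[Point stabilizers]\label{stab}
If $\Gamma_x$ is finite, then it fixes a vertex or preserves an edge of $T$. If $\Gamma_x$ is infinite, then it preserves a line of $T$ and contains a non-trivial translation of that line.
\end{lemma}

\begin{proof}
The first claim holds for any finite group acting on a tree. The group $\Gamma_x$ embeds in $\Or(2)$, so it is virtually abelian as well as virtually free. If it is infinite, it therefore has an infinite cyclic normal subgroup. Since the stabilizers of vertices and edges are finite, a generator of this subgroup translates along a unique line, and $\Gamma_x$ preserves that line.
\end{proof}

Let $F\subset\Gamma$. If $F\odot A=\Gamma$ and $A\Gamma_x=A$, then $F\odot(Ax)=\Gamma x$. So in order to tile the orbit of $x$, it suffices to find a tiling of $\Gamma$ that is invariant under right multiplication by $\Gamma_x$. We will do this by labelling the vertices of $T$.

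A \emph{local rule} assigns a non-empty set of labels to each vertex, and to each edge a compatibility relation between the labels at its two ends, equivariantly under $\Gamma$. The rule is \emph{extendable} if, for all adjacent $v,v'$, every label at $v$ is compatible with some label at $v'$. A \emph{solution} on a subtree is a choice of labels at its vertices that is compatible along its edges. A \emph{core} for a subgroup $S\leq\Gamma$ is a non-empty $S$-invariant subtree containing every vertex $v$ whose stabilizer $S_v$ is non-trivial.

\begin{lemma}[Extension lemma]\label{extend}
For an extendable local rule, every $S$-invariant solution on a core for $S$ extends to an $S$-invariant solution on $T$.
\end{lemma}

\begin{proof}
Suppose that the vertices at distance less than $k$ from the core have been labelled. A vertex at distance $k\geq 1$ has exactly one neighbour at distance $k-1$ and none at distance $k$. Pick one such vertex from each $S$-orbit, give it a label compatible with that of its labelled neighbour, and transport this label by $S$. There is no ambiguity, because $S$ acts freely on the vertices outside the core.
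\end{proof}

The next two lemmas supply the tree triples that we need.

\begin{lemma}[Dihedral triples]\label{dihedral}
Let $r\geq 3$, let $\alpha,\tau,h$ be as in \eqref{tauh}, and let $D\coloneqq\langle\alpha,\tau\rangle$. If $k\geq 0$ and $g_1,\dots,g_k\in D\setminus\langle\tau\rangle$, then $hg_1\cdots hg_kh\notin\pm D$. In particular,
$$(\pm D,\ \langle\tau,-I\rangle,\ h)\qquad\text{and}\qquad(\langle\alpha\rangle,\ \{1\},\ -h)$$
are tree triples.
\end{lemma}

\begin{proof}
Use the coordinates $(x_1,w,\overline w)$, and write $E_{ij}$ for the matrix units. Then
$$h=-E_{11}+\lambda E_{23}+\lambda^{-1}E_{32}.$$
Fix a $p$-adic absolute value $|\cdot|$ on the algebraic numbers with $|\lambda|>1$. The entries of the elements of $\pm D$ lie in $\Z[\frac12,i,e^{2\pi i/r}]$, so they have absolute value at most $1$.

Let $g$ be $\alpha^j$ or $\tau\alpha^j$, where $r\nmid j$, and put $\xi=e^{2\pi ij/r}$. The $(3,2)$ entry of $g$ is
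$$g_{32}=\pm\frac{\cos(2\pi j/r)-1}{2}=\mp\frac{(1-\xi)(1-\overline\xi)}{4}.$$
Since $1-\xi$ divides $r$ and $p\nmid 2r$, we have $|g_{32}|=1$. The $(2,3)$ entry of $hg_1\cdots hg_kh$ is $\lambda^{k+1}\prod_l(g_l)_{32}$ plus terms of absolute value at most $|\lambda|^k$. It therefore has absolute value $|\lambda|^{k+1}>1$.
\end{proof}

Let $\phi=(1+\sqrt5)/2$, and consider the icosahedron whose vertices are the cyclic permutations of $(0,\pm1,\pm\phi)$.

\begin{lemma}[Icosahedral triple]\label{icosa}
Let $G$ be the rotation group of this icosahedron. Let $L\leq G$ be the subgroup of order $12$ generated by the cyclic permutations and the even sign changes of the coordinates, and let $h(x_1,x_2,x_3)=(-x_2,-x_1,-x_3)$. Then $(G,L,h)$ is a tree triple, and $K$ is the rotation group of the cube $[-1,1]^3$.
\end{lemma}

\begin{proof}
It is clear that $h$ normalizes $L$, that $h\notin G$, and that $K$ is as described. The column vector $v=(\phi^{-1},\phi,1)^T$ has length $2$ and points to the midpoint of the edge from $(0,1,\phi)$ to $(1,\phi,0)$. Hence the half-turn $g_0=\frac12vv^T-I$ lies in $G\setminus L$. The group $G\cong A_5$ is doubly transitive on the five cosets of $L$, so $G\setminus L=Lg_0L$.

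We work modulo $2$, in the field $\Z[\phi]/2\Z[\phi]=\mathbb{F}_4$, where $v\equiv(\omega^2,\omega,1)^T$ with $\omega$ a primitive cube root of unity. The elements of $L$ multiply $v$ by non-zero scalars. Thus $2g\equiv c\,vv^T$ for every $g\in G$, with $c\neq 0$ when $g\notin L$. The vector $hv\equiv(\omega,\omega^2,1)^T$ is not proportional to $v$, and $v^Thv\equiv 1$. So for $k\geq 1$ and $g_1,\dots,g_k\in G\setminus L$, the matrix $2^khg_1\cdots hg_kh$ reduces to a non-zero multiple of $(hv)(hv)^T$. On the other hand, $2^kg$ reduces to a multiple of $vv^T$ for every $g\in G$. This proves \eqref{reduced}.
\end{proof}

\section{A measurable matching lemma}\label{sec:match}

We use the following theorem, which builds on the work of Bourgain and Gamburd \cite{BG}.

\begin{theorem}[{Spectral gap, \cite[Theorem 1.2]{BS}}]\label{gap}
Consider a probability measure on $\SO(3)$ whose support consists of matrices with algebraic entries and generates a dense subgroup. Then its averaging operator on the mean zero functions in $L^2(\SO(3))$ has spectral radius less than $1$.
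\end{theorem}

\begin{proposition}[Symmetric fundamental domains]\label{matching}
Let $(G,L,h)$ be a tree triple of matrices with algebraic entries. Suppose that $h\in\SO(3)$, and that either $G\leq\SO(3)$ or $-I\in G$. Then there exist a $\Gamma$-invariant conull Borel set $X\subset\Sp^2$ and a $K$-invariant Borel set $A\subset X$ that meets each $G$-orbit in $X$ in exactly one $L$-orbit.
\end{proposition}

\begin{proof}
The points with trivial stabilizer in $\Gamma$ form a conull Borel set. Let $V$ be its quotient by $G$, with the probability measure $\nu$ induced by area. Make $V$ into a Borel graph by joining $Gx$ to $Ghx$. The edges of this graph are the $K$-orbits, and each component is a copy of $T$. Any Borel injection that keeps each vertex within its component preserves $\nu$. It suffices to find a Borel perfect matching on a conull union of components, since we can then let $A$ be the union of its edges.

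\emph{Expansion.} Let $P$ be the operator on $L^2(V)$ that averages over neighbours. Put $G^+=G\cap\SO(3)$, and let $\Pi,\Pi'$ be the operators on $L^2(\Sp^2)$ that average over $G^+$ and $hG^+h$ respectively. If we view $f\in L^2(V)$ as a $G$-invariant function on $\Sp^2$, then $Pf=\Pi(f\circ h)$, and so
$$\|Pf\|_2^2=\langle\Pi\Pi'\Pi f,f\rangle.$$
Now $\Pi\Pi'\Pi$ is the averaging operator of a symmetric probability measure whose support contains $G^+$ and $hG^+h$. These two groups generate a subgroup of finite index in $\Gamma$, which is therefore not virtually abelian. As all proper closed subgroups of $\SO(3)$ are virtually abelian, this subgroup is dense. By Theorem \ref{gap} there is $\kappa<1$ with $\|Pf\|_2\leq\kappa\|f\|_2$ for all $f$ of mean zero.

Let $Z\subset V$ be Borel with $0<\nu(Z)\leq\frac12$, and let $\mathcal N(Z)$ be its set of neighbours. The function $P\one_Z$ is supported on $\mathcal N(Z)$ and has integral $\nu(Z)$. Also $\|P\one_Z\|_2^2\leq\nu(Z)^2+\kappa^2\nu(Z)(1-\nu(Z))$. By the Cauchy--Schwarz inequality,
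\begin{equation}\label{expand}
\nu(\mathcal N(Z))\geq(1+\delta)\nu(Z),\qquad\text{where }1+\delta\coloneqq\frac{2}{1+\kappa^2}>1.
\end{equation}

\emph{Few unmatched vertices.} An \emph{augmenting path} for a matching is an alternating path that joins two distinct unmatched vertices. Let $M$ be a Borel matching with no augmenting path of length at most $4m+1$. Let $Z_k$ be the set of endpoints of alternating paths of even length at most $2k$ that start at an unmatched vertex. Thus $Z_0$ is the set of unmatched vertices.

For $k\leq m$, the set $Z_k$ is independent. Indeed, suppose that $u,u'\in Z_k$ are adjacent, and join the corresponding paths by the edge $uu'$. (If $uu'\in M$, then it is the last edge of both paths, and we traverse it only once.) This gives an alternating walk of length at most $4k+1$ between unmatched vertices. An alternating walk never backtracks, so in a forest it is a path, and we have a contradiction.

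Since the graph is regular, independence gives $\nu(Z_k)\leq\frac12$. It also shows that every vertex of $\mathcal N(Z_k)$ is matched, and the partner of such a vertex lies in $Z_{k+1}$. By \eqref{expand} we get $\nu(Z_{k+1})\geq(1+\delta)\nu(Z_k)$ for $k\leq m$, whence
\begin{equation}\label{few}
\nu(Z_0)\leq(1+\delta)^{-m}.
\end{equation}

\emph{Augmentation.} We construct Borel matchings $M_0,M_1,\dots$ such that $M_m$ has no augmenting path of length at most $4m+1$, starting from $M_{-1}=\emptyset$. Colour the paths of length at most $4m+1$ in a Borel way with finitely many colours, so that intersecting paths have different colours \cite{KST}. Beginning with $M_{m-1}$, run through the colours cyclically, and at each step flip all augmenting paths of the current colour. Every flip matches two previously unmatched vertices, and matched vertices stay matched. Hence each vertex is affected only finitely often, and the limit $M_m$ has the required property.

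For $m\geq 1$, the flipped paths have distinct endpoints, all unmatched in $M_{m-1}$. By \eqref{few}, the affected vertices thus have measure at most $(4m+2)(1+\delta)^{1-m}$. This is summable in $m$. By the Borel--Cantelli lemma and \eqref{few}, almost every vertex is eventually matched to a fixed partner. We discard the components that contain an exceptional vertex, and the limit of the $M_m$ is the desired matching.
\end{proof}

\section{Tilings by an odd number of pieces}

\subsection{States and patterns}

Let $(G,L,h)$ be a tree triple with $[G:L]=r$. Let $J,E\subset G$ be disjoint sets such that $J\cup E$ contains exactly one element of each coset $Lg$. We consider the set of $r$ isometries
\begin{equation}\label{Fdef}
F\coloneqq J^{-1}\cup E^{-1}h.
\end{equation}
A \emph{state} on a $G$-orbit $Y$ is a pair $(a,b)$ of subsets of $Y$ such that
\begin{equation}\label{state}
\sum_{j\in J}\one_a(jy)+\sum_{e\in E}\one_b(ey)=1\qquad\text{for all }y\in Y.
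\end{equation}
A subset $A$ of a $\Gamma$-set tiles it by $F$ if and only if $(A\cap Y,\,hA\cap Y)$ is a state for every $G$-orbit $Y$. When $G$ acts freely on $Y$, equation \eqref{state} says that the sets $J^{-1}y$ for $y\in a$ and $E^{-1}y$ for $y\in b$ partition $Y$. By the choice of $J\cup E$, the pair $(Ly,Ly)$ is then a state for every $y\in Y$. We call these states \emph{standard}.

Now let $\Gamma$ act on itself, so that the $G$-orbits are the vertices of $T$. The \emph{pattern} of a state $(a,b)$ at a vertex $Y$, on the edge $Ky$ with $y\in Y$, is the set
$$(a\cap Ly)\cup h(b\cap Ly)\subset Ky.$$
Call the states at two adjacent vertices compatible if they have the same pattern on their common edge. Suppose that compatible states have been chosen at all vertices, and let $A$ be the union of their patterns. Then the state at $Y$ is $(A\cap Y,\,hA\cap Y)$, and so $F\odot A=\Gamma$. Note that right translation carries states to states and patterns to patterns.

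Let $\PP$ be a non-empty family of subsets of $K$ that is invariant under right translation by $K$. A pattern on $K\gamma$ has \emph{type $\PP$} if it equals $P\gamma$ for some $P\in\PP$. A state has type $\PP$ if all its patterns do. We call $\PP$ \emph{closed} if each $P\in\PP$ is the pattern on $K$ of some state of type $\PP$ at the vertex $G$. For a closed family, the states of type $\PP$ form an extendable local rule.

The family $\{\emptyset,K\}$ is closed, because the standard state $(Ly,Ly)$ has the pattern $Ky$ on the edge $Ky$, and the empty pattern on the other edges. This already deals with most orbits.

\begin{lemma}[Ordinary orbits]\label{ordinary}
Let $x\in\Sp^2$ and $S=\Gamma_x$. Suppose that for each vertex $v$ with $S_v\neq\{1\}$, the group $S_v$ has order two, and its fixed vertices are the two ends of an edge $e_v$. Then $\Gamma x$ can be tiled by $F$.
\end{lemma}

\begin{proof}
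It suffices to find a core for $S$ with an $S$-invariant perfect matching. Indeed, we may then give each vertex of the core the standard state attached to its matching edge, and apply Lemma \ref{extend}.

If $S$ is finite, then it preserves an edge $e$, by Lemma \ref{stab} and the hypothesis. An element of $S$ that fixes a vertex cannot reverse $e$, so it fixes both ends of $e$. Hence every $e_v$ equals $e$, and $e$ is a core.

If $S$ is infinite, then it preserves a line $\ell$. A non-trivial element of $S_v$ fixes the vertex $u$ of $\ell$ nearest to $v$. It fixes no edge of $\ell$, since otherwise it would fix all of $\ell$. So $e_v=e_u$ joins $u$ to a vertex outside $\ell$. For the vertices $u\in\ell$ with $S_u=\{1\}$, choose an edge $e_u$ at $u$ that does not lie on $\ell$, equivariantly under $S$. The line $\ell$ together with the edges $e_u$ is a core, and these edges match it perfectly.
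\end{proof}

\begin{lemma}[Reduction to single orbits]\label{reduction}
Suppose that $(G,L,h)$ satisfies the hypotheses of Proposition \ref{matching}, and that every $\Gamma$-orbit in $\Sp^2$ can be tiled by $F$. Then $F\odot A=\Sp^2$ for some Lebesgue measurable set $A$ that agrees almost everywhere with the set given by Proposition \ref{matching}.
\end{lemma}

\begin{proof}
The set from Proposition \ref{matching} induces a standard state on each $G$-orbit in $X$, so it tiles $X$. Using the axiom of choice, add to it a tiling of each orbit in the null set $\Sp^2\setminus X$.
\end{proof}

\subsection{The case $r\geq 7$}\label{sec:seven}

We now prove Theorem \ref{odd}, using the first triple of Lemma \ref{dihedral}. Since $r$ is odd, $\zeta=-\alpha$ has order $2r$, and $\zeta^r=-I$. The reflection $\mu=-\tau$ satisfies $\mu\zeta\mu=\zeta^{-1}$. Thus
$$G=\pm D=\langle\zeta,\mu\rangle,\qquad L=\{1,\zeta^r,\mu,\mu\zeta^r\},$$
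and $K=L\cup hL$ is abelian. The set $F$ of Theorem \ref{odd} is \eqref{Fdef} with
$$E\coloneqq\{1,\zeta\},\qquad J\coloneqq\{\zeta^2,\mu\zeta^3,\mu\zeta^4,\dots,\mu\zeta^{r-1}\}.$$

For $q\in\Z/2r\Z$, write $q^+\coloneqq\zeta^q$ and $q^-\coloneqq\mu\zeta^q$. The edge $Kq^\pm$ depends only on $q$ modulo $r$, and we call it \emph{edge $q$}. Right multiplication by $\mu$ exchanges $q^+$ and $(-q)^-$. With $[\cdot,\cdot]$ denoting intervals of integers, we have
\begin{align*}
J^{-1}q^+&=\{(q-2)^+\}\cup[q+3,\,q+r-1]^-, & E^{-1}q^+&=[q-1,\,q]^+,\\
J^{-1}q^-&=\{(q+2)^-\}\cup[q-r+1,\,q-3]^+, & E^{-1}q^-&=[q,\,q+1]^-.
\end{align*}

We need two non-standard states at the vertex $G$. The first is
$$s_0:\qquad a=\emptyset,\qquad b=\{q^+,q^-: q\text{ even}\}.$$
This is clearly a state, and it is invariant under right multiplication by $\zeta^2$ and by $\mu$. Its pattern on edge $q$, where we take the even representative of $q$, is $\{1,\mu\}h\zeta^q$.

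The second is
$$s_1:\qquad
\begin{aligned}
a&=\{0^+,\ 0^-,\ (r+2)^+,\ (r-2)^-\},\\
b&=\{(r-1)^+,\ (r-3)^+,\ (r+1)^-,\ (r+3)^-\}.
\end{aligned}$$
Both sets are invariant under right multiplication by $\mu$. To see that $s_1$ is a state, it is therefore enough to check that each point $q^-$ is covered exactly once. These points are covered as follows:
$$\begin{array}{c|cccccc}
\text{set} & J^{-1}0^- & J^{-1}0^+ & J^{-1}(r-2)^- & E^{-1}(r+1)^- & E^{-1}(r+3)^- & J^{-1}(r+2)^+\\ \hline
q & 2 & [3,r-1] & r & [r+1,r+2] & [r+3,r+4] & [r+5,2r+1]
\end{array}$$
The intervals partition $[2,2r+1]$, as required. Since $r\geq 7$, the edges $0,\pm1,\pm2,\pm3$ are distinct, and the patterns of $s_1$ are:
\begin{itemize}
\item $\{1,\mu\}$ on edge $0$;
\item a single point of $G$ on each of the edges $\pm2$;
\item a single point of $hG$ on each of the edges $\pm1,\pm3$;
\item the empty set on all other edges.
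\end{itemize}

\begin{lemma}\label{closed}
The family $\PP$ that consists of $\emptyset$, $K$, all singletons in $K$, and all cosets of $\{1,\mu\}$ in $K$ is closed.
\end{lemma}

\begin{proof}
The standard states, $s_0$, $s_1$, and their right translates by $G$ all have type $\PP$. The standard states realize $\emptyset$ and $K$. For $l\in L$, the translates $s_1l$ and $s_0l$ realize $\{1,\mu\}l$ and $\{1,\mu\}hl$ respectively. The translate $s_1y^{-1}l$ realizes $\{l\}$ when $y=(r+2)^+$, and it realizes $\{hl\}$ when $y=(r-1)^+$.
\end{proof}

Next we determine the fixed vertices of the elements of $G$. The elements $\pm I$ act trivially on $T$. If $r\nmid j$, then $\zeta^j$ fixes no edge at $G$, so $G$ is its only fixed vertex. The element $\mu\zeta^j$ fixes edge $q$ if and only if $2q\equiv j\pmod r$, so it fixes exactly one edge at $G$. At the other end of that edge it is again conjugate to an element of $G$ that is not $\pm I$ and fixes an edge. Hence it fixes exactly one edge there too, and its fixed vertices are the two ends of a single edge.

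Let $x\in\Sp^2$ lie outside the orbit $\Gamma N$, which contains $-N=\tau N$. The group $\Gamma_x$ does not contain $-I$. It contains no conjugate of $\zeta^j$ with $r\nmid j$ either, because $\zeta^{2j}$ is a non-trivial rotation about $N$. So every non-trivial vertex stabilizer in $\Gamma_x$ is conjugate to some $\{1,\mu\zeta^j\}$, and Lemma \ref{ordinary} tiles $\Gamma x$.

It remains to tile $\Gamma N$. Every element of $S\coloneqq\Gamma_N$ normalizes $\langle\alpha\rangle$, whose only fixed vertex is $G$. Thus $S\leq G$, and so $S=\langle\zeta^2,\mu\rangle$. The vertex $G$ and its $r$ neighbours form a core for $S$. The group $S$ permutes these neighbours transitively, and the stabilizer of $Gh$ is $\{1,\mu\}$.

Place the $S$-invariant state $s_0$ at $G$, and place $s_1h$ at $Gh$. The latter state is invariant under $\mu$, since $s_1$ is and $h$ commutes with $\mu$. The two states have the same pattern $\{1,\mu\}h$ on the edge $K$. Transporting $s_1h$ by $S$ to the other neighbours gives an $S$-invariant solution of type $\PP$ on the core. By Lemmas \ref{closed} and \ref{extend}, it extends to an $S$-invariant tiling of $\Gamma$. Hence $\Gamma N$ can be tiled.

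Lemma \ref{reduction} now gives a measurable set $A$ with $F\odot A=\Sp^2$. This set is $K$-invariant up to null sets, and $F$ has one element in each coset $\alpha^jK$. The pieces are therefore the sets $\alpha^jA$, up to null sets. This proves Theorem \ref{odd}.

\begin{remark}
Orientation-reversing maps enter through the set $E$. The two elements of $E$ must send $N$ to opposite poles, so that $s_0$ covers each pole once. If both were rotations, then their quotient would be a half-turn, and the sets $E^{-1}y$ would be the blocks of a fixed partition of $G$ into pairs. The quotient $\zeta$ has order $2r$, so our pairs can slide along two long cycles. The state $s_1$ uses this freedom, and it needs no factorization of $r$.
\end{remark}

\subsection{The case $r=5$}\label{sec:five}

We use the triple of Lemma \ref{icosa}. The twenty points of $\Sp^2$ fixed by elements of order three in $G$ form a single $G$-orbit $Y$, the vertex set of a dodecahedron. This dodecahedron has five inscribed cubes, with vertex sets $Q_1,\dots,Q_5\subset Y$. We number them so that $Q_1=Kx_0$, where $x_0=(1,1,1)/\sqrt3$. The action on the cubes identifies $G$ with $A_5$, and $L$ with the stabilizer of $1$. The two points of $Y$ fixed by a $3$-cycle belong to exactly those two cubes that the $3$-cycle preserves.

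Let $\rho=(1\,2\,3)$ and $\sigma=(1\,2)(4\,5)$, choose $g\in G$ with $g(4)=1$, and put
$$J\coloneqq\langle\rho\rangle,\qquad E\coloneqq\{g,g\sigma\}.$$
As $u$ ranges over $J\cup E$, the index $u^{-1}(1)$ takes each of the values $1,\dots,5$ once. So $J\cup E$ meets each coset $Lu$ once. Let $F\subset\SO(3)$ be given by \eqref{Fdef}.

The family of all subsets of $K$ is closed. To see this, note that $J^{-1}\rho y=J^{-1}y$ and $E^{-1}\sigma'y=E^{-1}y$, where $\sigma'=g\sigma g^{-1}$, and that neither $\rho$ nor $\sigma'$ lies in $L$. Given $a_0,b_0\subset L$, we may therefore modify the standard state $(L,L)$ to the state
$$\bigl(a_0\cup\rho(L\setminus a_0),\ b_0\cup\sigma'(L\setminus b_0)\bigr),$$
whose pattern on $K$ is $a_0\cup hb_0$. By Lemmas \ref{extend} and \ref{reduction}, it now suffices to find, for each $S=\Gamma_x$, an $S$-invariant choice of compatible states on a core.

Elements of $G$ of orders $2$, $3$ and $5$ fix one, two and no edges at $G$ respectively. Consequently their fixed subtrees are an edge, a line and a single vertex respectively. The group $S$ consists of rotations about a common axis, so it is abelian and its finite subgroups are cyclic. If $S$ has no element of order $3$ or $5$, then Lemma \ref{ordinary} applies. Otherwise such an element fixes a vertex, and after moving $x$ within its orbit we may assume that it lies in $G$.

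\emph{Order five.} Here $S$ preserves the unique fixed vertex $G$ of this element. So $S\leq G$ has order five, and the vertex $G$ is a core. The involution $\sigma$ acts freely on the twelve points of $Gx$. If $R$ contains one point of each $\sigma$-orbit in $Gx$, then $(\emptyset,gR)$ is a state on $Gx$. Its preimage under $\gamma\mapsto\gamma x$ is an $S$-invariant state at $G$.

\emph{Order three.} We may take $x=x_0$. Let $t\in L$ be an element of order three fixing $x_0$, and let $\ell$ be its fixed line. This line contains the edge $K$, and $S$ preserves it. Choose a half-turn $c\in G$ with $cx_0=-x_0$, and note that also $hx_0=-x_0$. Both $c$ and $h$ invert $t$, and so they preserve $\ell$. The element $h$ reflects $\ell$ in the midpoint of $K$. The element $c$ fixes only one edge, so it reflects $\ell$ in the vertex $G$. Thus $ch\in S$ translates $\ell$ by one step, and the abelian group $S$ acts on $\ell$ by translations. An element of $S$ with a fixed vertex must then fix $\ell$ pointwise, so it lies in $G\cap S=\langle t\rangle$. Hence $\ell$ is a core, with vertices $Gs$ and edges $Ks$ for $s\in S$.

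We claim that there is a state $(a,b)$ on $Y=Gx_0$ such that
\begin{equation}\label{loop}
a\cap Q_1=h(b\cap Q_1).
\end{equation}
Given this, place at each vertex of $\ell$ the preimage of $(a,b)$ under $\gamma\mapsto\gamma x_0$. This choice is $S$-invariant. Since $Ksx_0=Q_1$, equation \eqref{loop} shows that both states adjacent to an edge $Ks$ have the pattern $\{\gamma\in Ks:\gamma x_0\in a\}$ on it. So the states are compatible.

To prove the claim, let $H\coloneqq\langle\rho,\sigma\rangle$, which has order six. The involution $\sigma$ acts freely on $Y$. The fixed points $\pm y_0$ of $\rho$ make up $Q_4\cap Q_5$ and form one $H$-orbit, and all other $H$-orbits in $Y$ are free. The points $gy_0$ and $y_1\coloneqq hgy_0$ lie in $Q_1$. In particular $y_1\neq\pm y_0$, so $Hy_1$ is the union of two $\rho$-orbits of size three.

Let $a$ consist of $y_1$ and one point outside $Q_1$ from the other $\rho$-orbit in $Hy_1$. Such a point exists, since a $\rho$-orbit contained in $Q_1$ would lie in $Q_1\cap Q_2\cap Q_3=\emptyset$. Let $R$ consist of $y_0$ and one point outside $Q_4$ from each remaining $\sigma$-orbit in $Y\setminus Hy_1$. These points exist, since a $\sigma$-orbit contained in $Q_4$ lies in $Q_4\cap Q_5$. Put $b\coloneqq gR$. Then $(a,b)$ is a state on $Y$, with $a\cap Q_1=\{hgy_0\}$ and $b\cap Q_1=\{gy_0\}$. This proves \eqref{loop}, and with it Theorem \ref{main} for $r=5$.

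\section{Tilings by an even number of pieces}\label{sec:even}

Let $r=2m\geq 4$. No matching is needed in this case. Let $h$ be as in \eqref{tauh}, and use the second triple of Lemma \ref{dihedral}. Thus $G=\langle\alpha\rangle$, the group $L$ is trivial, and the involution is the reflection
$$\eta\coloneqq-h,\qquad\eta(x_1,w)=(x_1,-\lambda\overline w).$$
The edges of $T$ are the pairs $\{y,\eta y\}$ with $y\in\Gamma$. Put
$$F\coloneqq\{\alpha^j:0\leq j<m\}\cup\{\eta\alpha^j:m\leq j<r\}.$$

Let $\Lambda$ be the open lune of angle $2\pi/r$ for which $\Lambda,\dots,\alpha^{m-1}\Lambda$ fill the hemisphere $x_1>0$, apart from their boundaries. The other $m$ lunes fill the hemisphere $x_1<0$, which $\eta$ preserves. Let $X$ be the complement of the union of all $\Gamma$-translates of the great circle $x_1=0$. Then $X$ is invariant and conull, and $F\odot(\Lambda\cap X)=X$. As in Lemma \ref{reduction}, it remains to show that every $\Gamma$-orbit can be tiled by $F$.

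Write $z\coloneqq\alpha^m$. For $A\subset\Gamma$, put $\beta(y)\coloneqq\sum_{j=0}^{m-1}\one_A(\alpha^{-j}y)$. Then $F\odot A=\Gamma$ if and only if, on every edge $\{y,\eta y\}$,
\begin{equation}\label{evenrule}
\beta(y)+\beta(z\eta y)=1\qquad\text{and}\qquad\beta(\eta y)+\beta(zy)=1.
\end{equation}
As the label of a vertex $Y$ we take the set $A\cap Y$, and we allow it to be empty, a singleton, or a pair $\{y,zy\}$. On $Y$, the function $\beta$ is then identically $0$, the indicator of an arc of $m$ consecutive points, or identically $1$ respectively. In particular, $(\beta(y),\beta(zy))$ can take any value in $\{0,1\}^2$. So \eqref{evenrule} defines an extendable local rule. If both labels are singletons, then \eqref{evenrule} reduces to
\begin{equation}\label{single}
\beta(y)=\beta(\eta y).
\end{equation}

Let $S=\Gamma_x$. By Lemma \ref{extend}, we need only find an $S$-invariant solution on a core. If $S$ has a non-trivial vertex stabilizer, then we may assume that $x=\pm N$. In that case $S$ normalizes $G$, whose only fixed vertex is $G$. So $S=G$, the vertex $G$ is a core, and we give it the empty label.

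Suppose now that $S$ acts freely on the vertices. If $S$ is finite, then it preserves an edge $\{y,\eta y\}$, and this edge is a core. We give its two ends the labels $\{y\}$ and $\{\eta y\}$, which satisfy \eqref{single}.

If $S$ is infinite, then its invariant line $\ell$ is a core. Each vertex of $\ell$, viewed as a $G$-orbit, contains two points $y,y'$ that belong to edges of $\ell$. Call the vertex \emph{straight} if $y'=zy$. With a singleton label, $(\beta(y),\beta(y'))$ can be either $(0,1)$ or $(1,0)$ at a straight vertex, and can take any of the four values at any other vertex. In view of \eqref{single}, it suffices to colour the edges of $\ell$ with $0$ and $1$, invariantly under $S$, so that the two edges at each straight vertex have different colours.

The quotient $\ell/S$ is a path if some element of $S$ reverses an edge of $\ell$, and it is a cycle otherwise. So a colouring exists unless $\ell/S$ is a cycle and all vertices of $\ell$ are straight. Suppose that all of them are straight. After moving $x$ within its orbit, we may assume that the edges of $\ell$ are the pairs $\{y,\eta y\}$ with $y\in\langle z,\eta\rangle$. Then $S$ contains a non-trivial even power of $z\eta$. Since $z\eta(x_1,w)=(-x_1,\overline\lambda w)$ and $\lambda$ is not a root of unity, this power is a non-trivial rotation about the $x_1$-axis. Hence $x=\pm(1,0,0)$. But then $\eta\in S$, and $\eta$ reverses an edge of $\ell$, so $\ell/S$ is a path.

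The required colouring therefore always exists. This completes the proof of Theorem \ref{main}.

\begin{remark}
Corollary \ref{all} leaves open only the case of three congruent measurable pieces in $\Sp^2$, which is the case singled out in \cite[Question 4.15]{Wag}. We also do not know whether rotations alone suffice when $r\geq 7$ is prime.
\end{remark}

\begin{thebibliography}{GGRT23}

\bibitem[BdS16]{BS} Y. Benoist and N. de Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. 205 (2016), 337--361.

\bibitem[BG08]{BG} J. Bourgain and A. Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$}, Invent. Math. 171 (2008), 83--121.

\bibitem[CGP24]{CGP} C. T. Conley, J. Greb\'ik and O. Pikhurko, \emph{Divisibility of spheres with measurable pieces}, Enseign. Math. (2) 70 (2024), 25--59.

\bibitem[CL17]{CL} E. Cs\'oka and G. Lippner, \emph{Invariant random perfect matchings in Cayley graphs}, Groups Geom. Dyn. 11 (2017), 211--243.

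\bibitem[CMU20]{CMU} C. T. Conley, A. S. Marks and S. T. Unger, \emph{Measurable realizations of abstract systems of congruences}, Forum Math. Sigma 8 (2020); arXiv:1903.05135.

\bibitem[EL10]{EL} G. Elek and G. Lippner, \emph{Borel oracles. An analytical approach to constant-time algorithms}, Proc. Amer. Math. Soc. 138 (2010), 2939--2947.

\bibitem[GGRT23]{GGRT} J. Greb\'ik, R. Greenfeld, V. Rozho\v{n} and T. Tao, \emph{Measurable tilings by abelian group actions}, Int. Math. Res. Not. (2023); arXiv:2203.01511.

\bibitem[GIP25]{GIP} J. Greb\'ik, C. Ikenmeyer and O. Pikhurko, \emph{Fractional divisibility of spheres with partially generic sets of rotations}, arXiv:2501.13522.

\bibitem[GMP22]{GMP} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, \emph{Measurable equidecompositions for group actions with an expansion property}, J. Eur. Math. Soc. 24 (2022); arXiv:1601.02958.

\bibitem[KST99]{KST} A. S. Kechris, S. Solecki and S. Todor\v{c}evi\'c, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

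\bibitem[LN11]{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. 32 (2011), 1115--1125.

\bibitem[Myc57]{Myc} J. Mycielski, \emph{On the decomposition of a segment into congruent sets and related problems}, Colloq. Math. 5 (1957), 24--27.

\bibitem[Rob47]{Rob} R. M. Robinson, \emph{On the decomposition of spheres}, Fund. Math. 34 (1947), 246--260.

\bibitem[RS98]{RS} C. Radin and L. Sadun, \emph{Subgroups of $\SO(3)$ associated with tilings}, J. Algebra 202 (1998), 611--633.

\bibitem[Ser80]{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[TW16]{TW} G. Tomkowicz and S. Wagon, \emph{The Banach--Tarski Paradox}, second edition, Cambridge University Press, 2016.

\bibitem[Wag85]{Wag} S. Wagon, \emph{The Banach--Tarski Paradox}, Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
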